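\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\numero}[1]{\refstepcounter{section}
\begin{center}{\bf \thesection.\ #1}\end{center}\nopagebreak}
\newcommand{\subnumero}[1]{\begin{center}{\em #1}\end{center}\nopagebreak}
\newcommand{\eop}{\hfill $\Box$\vspace{.1in}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cc}{{\bf C}}
\newcommand{\pp}{{\bf P}}
\newcommand{\af}{{\bf A}^1}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\delbar}{\overline{\partial}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Compactifying nonabelian de Rham cohomology by a connectedness
argument}

\numero{Introduction}

Let $X\rightarrow S$ be a smooth projective morphism and $G$ a reductive group.
The moduli space $M_{DR}(X/S,G)$ of principal bundles with integrable connection
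on the fibers is seldom proper over $S$. A connection which runs off to infinity
should, after rescaling, come to look like a Higgs field. To express this one
uses the moduli space $M_{Hod}$ of Deligne's $\lambda$-connections, which
contains the connections at $\lambda=1$ and the Higgs bundles at $\lambda=0$,
and on which $\Gm$ acts by rescaling. Let $U\subset M_{Hod}$ be the set of
points $p$ such that $tp$ has no limit as $t\rightarrow\infty$. The main theorem
of Simpson's paper on the nonabelian Hodge filtration (\cite{Hodge}, Theorem
11.3) says that $U/\Gm$ is a scheme, proper over $S$, containing
$M_{DR}(X/S,G)$ as an open subset. Our purpose is to give a short proof of this,
for every $G$ and every $X/S$.

The proof in \S\S 10--11 of \cite{Hodge} first produces the limits of $tp$ as
$t\rightarrow 0$. For $GL(n)$ this is done by extending Langton's semistable
reduction \cite{Langton} to modules over rings of differential operators, and
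then invoking the theorem that the limiting Higgs sheaf is locally free. For
other groups one needs the finiteness of
$M_{Hod}(G)\rightarrow M_{Hod}(GL(n))$, which is deduced from the topological
trivialization of $M_{Hod}$ by harmonic bundles (see also \cite{Iterated},
\S 8). Next, the fixed point set is proper because the Hitchin map is. Finally
there is a general theorem on quotients by $\Gm$, proved by ordering the fixed
points of a projective completion and analyzing the chains into which an orbit
can break.

The later treatments that I know keep this plan. Simpson \cite{Iterated} gives
an explicit form of the reduction step for vector bundles on curves, and
Fernandez Herrero and Zhang \cite{FHZ} treat semistable reduction for principal
bundles on curves. The quotient theorem is amplified by de Cataldo \cite{dC},
and proved in detail over a general base by de Cataldo and Zhang \cite{dCZ}.
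Starting from Simpson's results, the compactification has also been shown to be
projective; see Arinkin and Fedorov \cite{AF}, and Felisetti and Mauri
\cite{FM}.

\begin{center}
$\ast \hspace*{2cm} \ast \hspace*{2cm} \ast$
\end{center}

The observation of the present note is that no limits have to be constructed.
Let $N$ be the locus of nilpotent Higgs bundles, and suppose for the moment that
$S$ is a point, so that $N$ is compact. A comparison of two lattices shows that
a compact set, when multiplied by smaller and smaller scalars, can accumulate
only on $N$. Now surround $N$ by a compact neighborhood $C$, and join a given
point $p$ to $N$ by a path $\gamma$. For small $t$ the path $t\gamma$ misses the
boundary $\partial C$. One of its ends is in $N$, so the other end $tp$ is in
$C$. It follows that every orbit in $U$ crosses the compact set $\partial C$,
and $U/\Gm$ is compact.

This dispenses with semistable reduction, the local freeness of limits, the
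topological trivialization, the finiteness theorem for $M_{Hod}$ and the theory
of broken orbits. Beyond the construction of the moduli spaces we quote two
theorems: the properness of the Hitchin map, which concerns only the fiber
$\lambda=0$, and Corlette's existence theorem for harmonic metrics, which serves
only to draw the path $\gamma$. Both are older than \cite{Hodge} and both enter
into the original proof. They are recalled in \S 2. In \S 3 we compare the
lattices and draw the path, and in \S 4 we prove the theorem. In \S 5 the
existence of limits and the finiteness theorem come back as corollaries.

The definition of the compactification is Simpson's, as is its description in
terms of $N$ (see also \cite{AF}, \S 3). Our paths run along the preferred
sections of Hitchin and Deligne (\cite{Hitchin}; \cite{Hodge}, \S 4), and their
last part is the deformation to a nilpotent Higgs bundle used in \cite{HBLS}.
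Comparing two lattices is the customary way to prove separatedness in moduli
problems, as in \cite{Langton}. The topological step is in the spirit of
Conley's isolating neighborhoods \cite{Conley}, and of the classical fact that a
compact component of a fiber has a neighborhood which is proper over an open set
of the base. The set $\partial C$ plays the role of the level set of the moment
map in Hausel's compactification of the Higgs moduli space \cite{Hausel}. What I
have not seen elsewhere is the deduction of properness from the lattice
comparison by connectedness.

The base $S$ is a scheme of finite type over $\cc$. Topological terms refer to
the usual topology on complex points, unless the Zariski topology is named.

\numero{The moduli space of $\lambda$-connections}

Let $f:X\rightarrow S$ be smooth and projective. As usual we take the fibers to
be connected; otherwise one uses a frame on each component in what follows. A
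{\em $\lambda$-connection} on a vector bundle $E$ is an operator
$\nabla:E\rightarrow E\otimes\Omega^1_{X/S}$ with
$\nabla(ae)=a\nabla(e)+\lambda\, e\otimes da$ and $\nabla^2=0$. There is a
corresponding notion for principal $G$-bundles. We fix an embedding
$G\subset GL(n)$, so that every principal object has an associated vector bundle
with $\lambda$-connection $(E,\nabla)$. Let
$$
M=M_{Hod}(X/S,G)\longrightarrow S\times\af
$$
be the moduli space of principal $G$-bundles with $\lambda$-connection on the
fibers of $f$, semistable and with vanishing rational Chern classes. Its fibers
over $\lambda=0$ and $\lambda=1$ are $M_{Dol}(X/S,G)$ and $M_{DR}(X/S,G)$. The
group $\Gm$ acts over $S$ by $t(\lambda,\nabla)=(t\lambda,t\nabla)$, and this
identifies the open set $\lambda\neq 0$ with $M_{DR}(X/S,G)\times\Gm$.

We use the following features of the construction (\cite{ModuliI}, Theorems 4.7
and 4.10 and \S 5, applied to the ring $\Lambda^R$ of p.~87; and
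\cite{ModuliII}, \S 9, for the passage from $GL(n)$ to $G$).

(a) The formation of $M$ commutes with base change. Suppose $f$ has a section,
as it does \'etale locally on $S$. Then objects framed along the section are
represented by a scheme $R$ of finite type, with commuting actions of $G$ and
$\Gm$, and $q:R\rightarrow M$ is a good quotient by $G$. Recall that a good
quotient is affine and surjective, and takes invariant Zariski closed sets to
Zariski closed sets.

(b) The scheme $R$ is a closed subscheme of the corresponding scheme for
$GL(n)$, and the analytic space of the latter represents holomorphic families.
So a holomorphic family of framed objects defines a continuous map to $M$. It
also follows that $\iota:M\rightarrow M_{Hod}(X/S,GL(n))$ is affine.

(c) The space $M$ has a relatively ample $\Gm$-linearized line bundle. Indeed,
the polarization which invariant theory puts on $M_{Hod}(X/S,GL(n))$ is
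descended from a tensor product of powers of the bundles $\det Rf_{\ast}E(m)$.
These do not involve $\nabla$, so the action of $\Gm$ lifts to them, and we pull
back by the affine morphism $\iota$. (The need for this linearization was
pointed out in \cite{dC}.)

\subnumero{The Hitchin map}

Let ${\cal H}\rightarrow S$ be the affine cone with fibers
$\bigoplus_{j=1}^nH^0(X_s,Sym^j\,\Omega^1_{X_s})$, where $\Gm$ acts with weight
$j$ on the $j$-th summand. The coefficients of the characteristic polynomial of
the Higgs field on $E$ define an equivariant morphism
$h:M_{Dol}(X/S,G)\rightarrow{\cal H}$.

\begin{theorem}
\label{hitchin}
{\rm (Hitchin, Nitsure, Simpson)} The morphism $h$ is proper.
\end{theorem}
See \cite{ModuliII}, Theorem 6.11 and Corollary 9.15; the statement in exactly
this form is in the proof of \cite{dC}, Proposition 2.2.2.

Let $N$ be the inverse image under $h$ of the zero section. It is a
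$\Gm$-invariant Zariski closed subset of $M$, proper over $S$.

\subnumero{Harmonic metrics}

Every point of $M_{DR}(X_s,G)$ is represented by a flat bundle whose monodromy
group has reductive Zariski closure (\cite{ModuliII}, \S 9).

\begin{theorem}
\label{corlette}
{\rm (Corlette)} Let $(P,D)$ be a flat principal $G$-bundle on a smooth
projective variety, whose monodromy group has reductive Zariski closure. Then
there are a ${\cal C}^{\infty}$ connection $\partial+\delbar$ on $P$, and
$ad(P)$-valued forms $\theta'$ and $\theta''$ of types $(1,0)$ and $(0,1)$, such
that $D'=\partial+\theta''$ and $D''=\delbar+\theta'$ satisfy
$$
D=D'+D'',\qquad (D')^2=(D'')^2=0,
$$
and such that the Higgs bundle $(P,\delbar,\theta')$ is semistable with
vanishing rational Chern classes.
\end{theorem}
See \cite{Corlette}, and \S\S 1 and 6 of \cite{HBLS}.

\numero{Two properties of the nilpotent cone}

All of our statements are local on $S$, so we assume until further notice that
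$S$ is affine. Then $M$ is quasiprojective, hence locally compact and
metrizable.

\subnumero{Small multiples accumulate only on $N$}

\begin{lemma}
\label{small}
Suppose $p_i\rightarrow p$ and $t_ip_i\rightarrow p'$ in $M$, where
$t_i\in\cc^{\ast}$ and $t_i\rightarrow 0$. Then $p'\in N$.
\end{lemma}
{\em Proof:}
We first replace the sequence by a formal arc. The points $p$ and $p'$ lie over
the same $s\in S$. Passing to an affine \'etale neighborhood of $s$, which is a
local homeomorphism, we may assume that $f$ has a section. Let $\Gamma$ be the
Zariski closure of the image of
$$
\phi:\Gm\times G\times R\longrightarrow\af\times R\times R,\qquad
\phi(t,g,r)=(t,\,r,\,g\cdot tr).
$$
It is invariant under $G\times G$, so its image under the good quotient
$1\times q\times q$ is closed in $\af\times M\times M$. This image contains the
points $(t_i,p_i,t_ip_i)$. Hence some $w\in\Gamma$ lies over $(0,p,p')$.

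Choose a curve through $w$ whose generic point is in the image of $\phi$, and a
curve in the source of $\phi$ dominating it. With $A=\cc[[z]]$ and
$K=\cc((z))$, we obtain a $K$-point $(t,g,r)$ of the source whose image extends
to an $A$-point centered at $w$. In particular $t\in zA$. The two resulting
$A$-points of $R$ lie over the same $A$-point of $S$, because they do so over
$K$. Their associated vector bundles on $X_A$ are a $\lambda$-connection
$(E,\nabla)$, with $\lambda\in A$, and a $t\lambda$-connection $(E',\nabla')$,
and
$$
(E',\nabla')\cong(E,t\nabla)\quad\mbox{on }X_K.
$$
As $t\lambda\in zA$, the reduction of $\nabla'$ modulo $z$ is a Higgs field
$\theta$. Thus $p'\in M_{Dol}$, and $h(p')$ is given by the characteristic
polynomial of $\theta$.

Let $v$ be a relative vector field on an affine open set $V\subset X_A$. The
modules $L=E(V)$ and $L'=E'(V)$ are finitely generated and have no $z$-torsion,
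and our isomorphism identifies $L[1/z]$ with $L'[1/z]$. So for some $c\geq 0$,
$$
z^cL\subset L'\subset z^{-c}L.
$$
The operator $\nabla'_v=t\nabla_v$ is $K$-linear and sends $L$ into $zL$.
Therefore
$$
(\nabla'_v)^{2c+1}L'\subset z^{c+1}L\subset zL',
$$
which says that $\theta_v$ is nilpotent. Since $V$ and $v$ are arbitrary,
$h(p')=0$.
\eop

\subnumero{Every point can be joined to $N$}

\begin{lemma}
\label{path}
Every point of a fiber $M_s$ can be joined to $N_s$ by a path in $M_s$.
\end{lemma}
{\em Proof:}
Let $Z$ be a connected component of $M_s$. It is closed, path connected and
$\cc^{\ast}$-invariant, and we have to show that it meets $N$.

We claim that $Z$ contains a point with $\lambda=0$. If it contains a point with
$\lambda\neq 0$, then by rescaling it contains a flat bundle $(P,D)$ as in
Theorem \ref{corlette}. The operators $D'$, $D''$ and $D'+D''$ all have square
zero, so $(\lambda D'+D'')^2=0$ for every $\lambda\in\cc$. Sorted by type, this
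equation says that $\delbar+\lambda\theta''$ is a holomorphic structure on $P$
for which $\lambda\partial+\theta'$ is a holomorphic $\lambda$-connection.
Framed by a fixed point of $P$, these form a holomorphic family. By (b) we get a
continuous map $\cc\rightarrow M_s$, which sends $1$ to $(P,D)$ and $0$ to a
Higgs bundle. This proves the claim.

Take $p\in Z$ with $\lambda=0$. Then $h(tp)\rightarrow 0$ as $t\rightarrow 0$.
Since $h$ is proper, the points $tp$ have an accumulation point in $N$, and it
belongs to $Z$.
\eop

{\em Remark:} The quoted theorems would not be enough without Lemma \ref{small}.
Consider $\pp^1\times\af$ with the point $(\infty,0)$ removed, with the action
$t(y,\lambda)=(ty,t\lambda)$. The function $y$ is a proper ``Hitchin map'' on
the fiber $\lambda=0$, and every point lies on a section over $\af$. Yet the
orbit of $(\infty,1)$ has no limit as $t\rightarrow 0$, and the quotient of the
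complement of $(0,0)$ is not separated.

\numero{The compactification}

Put $U=M-N$. This agrees with the definition in the introduction. Indeed, if
$p\in N_s$ then $tp$ has a limit as $t\rightarrow\infty$, since $N_s$ is
complete. Conversely, if $t_ip$ converges for some sequence
$t_i\rightarrow\infty$, then Lemma \ref{small} applied to $t_i^{-1}(t_ip)=p$
gives $p\in N$. In particular $U$ is Zariski open, and does not depend on the
embedding $G\subset GL(n)$.

\subnumero{A compact set meeting every orbit}

Let $T\subset S$ be compact, and use the subscript $T$ for inverse images of
$T$. The set $N_T$ is compact, so it has a compact neighborhood $C$ in $M_T$.
The boundary $\partial C$, taken in $M_T$, is a compact subset of $U_T$. A
connected subset of $M_T$ which meets both $C$ and its complement must meet
$\partial C$.

\begin{proposition}
\label{cross}
If $p\in M_T$, then $tp\in C$ for all sufficiently small $t\in\cc^{\ast}$. If
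$p\in U_T$, then the orbit of $p$ meets $\partial C$.
\end{proposition}
{\em Proof:}
Suppose that $t_i\rightarrow 0$ and $t_ip\notin C$ for all $i$. Let
$\gamma\subset M_T$ be a path from $p$ to $N_T$, given by Lemma \ref{path}. The
path $t_i\gamma$ begins outside $C$ and ends in $N_T\subset C$, so there is
$p_i\in\gamma$ with $t_ip_i\in\partial C$. Both $\gamma$ and $\partial C$ are
compact, so along a subsequence both $p_i$ and $t_ip_i$ converge. By Lemma
\ref{small} the second limit lies in $N\cap\partial C$, which is empty. This
contradiction proves the first statement.

If $p\in U_T$, we saw above that no sequence $t_ip$ with $t_i\rightarrow\infty$
converges. So the orbit of $p$ is not contained in $C$. It is connected and
meets $C$, hence it meets $\partial C$.
\eop

\subnumero{The quotient scheme}

Suppose $p_i\rightarrow p$ and $t_ip_i\rightarrow p'$, with $p,p'\in U$. By
Lemma \ref{small} no subsequence of $t_i$ tends to $0$, and by symmetry none
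tends to $\infty$. So a subsequence converges to some $t\in\cc^{\ast}$, and
$p'=tp$. Thus the orbit relation
$$
\{(p,tp)\;:\;p\in U,\ t\in\cc^{\ast}\}\subset U\times U
$$
is closed. Being constructible, it is Zariski closed. In particular all orbits
are Zariski closed in $U$.

Every $p\in U$ has an invariant affine neighborhood. To see this, use (c) to
embed $U$ equivariantly in some $\pp^m\times S$ with linear action, and let
$\overline{U}$ be its closure. The homogeneous ideal of $\overline{U}-U$ is
invariant, so it contains a form $F$ of positive degree which is an eigenvector
for $\Gm$ and does not vanish at $p$. The open set $F\neq 0$ of $\overline{U}$
is the required neighborhood.

When a reductive group acts on an affine scheme of finite type over $\cc$ with
all orbits closed, the spectrum of the ring of invariants is a universal
geometric quotient of finite type, and such quotients glue (\cite{GIT}, Theorem
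1.1, Amplification 1.3 and Proposition 1.9). We obtain a universal geometric
quotient $Q=U/\Gm$ of finite type over $S$. The map
$U\times U\rightarrow Q\times Q$ is again a geometric quotient, so it is a
quotient map for the Zariski topology. The inverse image of the diagonal is the
orbit relation. Hence $Q$ is separated.

We can now drop the assumption that $S$ is affine.

\begin{theorem}
\label{main}
{\rm (Simpson)} Let $X\rightarrow S$ be a smooth projective morphism and $G$ a
reductive group. The set $U$ of points of $M_{Hod}(X/S,G)$ having no limit as
$t\rightarrow\infty$ is Zariski open, and has a universal geometric quotient
$$
\overline{M}_{DR}(X/S,G)=U/\Gm .
$$
This scheme is separated and proper over $S$. It contains $M_{DR}(X/S,G)$ as an
open subscheme, with complement $(M_{Dol}(X/S,G)-N)/\Gm$.
\end{theorem}
{\em Proof:}
Geometric quotients are unique, so the quotients constructed over the affine
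open sets of $S$ glue, and it is enough to treat one of them. We know that $Q$
is separated and of finite type. For any compact $T\subset S$, Proposition
\ref{cross} says that the continuous map $\partial C\rightarrow Q_T$ is
surjective, so $Q_T$ is compact. Thus $Q\rightarrow S$ is proper for the usual
topology, and therefore proper as a morphism of schemes (\cite{SGA1}, XII,
Proposition 3.2). The invariant open set $\lambda\neq 0$ of $U$ is
$M_{DR}(X/S,G)\times\Gm$. Its image is an open subscheme of $Q$ isomorphic to
$M_{DR}(X/S,G)$, and the remaining orbits are those of $M_{Dol}(X/S,G)-N$.
\eop

The compactification is natural: it is defined by the action on $M_{Hod}$ alone,
and it commutes with base change on $S$ because $M$, $U$ and the quotient do.

\numero{Limits and finiteness revisited}

The two statements on which the original proof was built now follow quickly. We
may again suppose that $S$ is affine. The first is the weight property of the
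Hodge filtration (\cite{Hodge}, Corollary 10.3).

\begin{corollary}
For every $p\in M_{Hod}(X/S,G)$, the limit of $tp$ as $t\rightarrow 0$ exists.
\end{corollary}
{\em Proof:}
If $p\in M_s$, the limit exists in a projective closure of $M_s$. By Proposition
\ref{cross} with $T=\{s\}$, it lies in the compact set $C\subset M_s$.
\eop

\begin{corollary}
The morphism $\iota:M_{Hod}(X/S,G)\rightarrow M_{Hod}(X/S,GL(n))$ is finite.
\end{corollary}
{\em Proof:}
It is affine, so we only need properness. Suppose $\iota(p_i)$ converges; we
look for a convergent subsequence of $p_i$. The $p_i$ lie over a compact set
$T$, and we may assume that none of them is in $C$. By Proposition \ref{cross}
there are real numbers $0<t_i\leq 1$ with $t_ip_i\in\partial C$. Along a
subsequence, $t_i\rightarrow t$ and $t_ip_i\rightarrow p'\notin N$. By the
definition of $N$, the point $\iota(p')$ is not in the nilpotent cone for
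$GL(n)$, so Lemma \ref{small} for $GL(n)$ gives $t\neq 0$. Then
$p_i\rightarrow t^{-1}p'$.
\eop

Our method depends on the complex numbers through Lemma \ref{path}. It does not
replace Langton's theory in positive characteristic, nor for the general rings
of differential operators of \cite{Hodge}, Theorem 11.5. This suggests a
problem.

{\em Question:} Is there an algebraic proof, not passing through semistable
reduction, that every connected component of $M_{Hod}(X_s,G)$ meets the fiber
$\lambda=0$?

\end{document}
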